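\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\varkappa}
\newcommand{\kk}{\mathsf k}
\newcommand{\PP}{\mathcal P}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[All symmetries of the lpKdV and ABS equations]{All Generalized Symmetries of the Lattice Potential KdV and Adler--Bobenko--Suris Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all local generalized symmetries, of any order and with any dependence on the lattice site, of the lattice potential Korteweg--de Vries (lpKdV) equation and of all the other equations of the Adler--Bobenko--Suris list. The lattice parameters may be arbitrary nondegenerate sequences. There is one infinite hierarchy for each parameter value which occurs with bounded gaps along the whole lattice. Modulo these hierarchies the symmetries form an explicit space of dimension at most five. We also compute all commutators.
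\end{abstract}

\maketitle

\section{Introduction}

With variable lattice parameters, the lattice potential Korteweg--de Vries (lpKdV) equation reads
\begin{equation}\label{h1}
(u_{n,m}-u_{n+1,m+1})(u_{n+1,m}-u_{n,m+1})=\al_n-\be_m .
\end{equation}
It is the entry H1 in the Adler--Bobenko--Suris (ABS) list of $3D$ consistent equations \cite{abs}.

For constant parameters, Levi and Petrera \cite{lp} found three point symmetries and two infinite hierarchies of eq. (\ref{h1}). Their Theorem 1 is a sufficient condition for producing non-autonomous symmetries, and it yields a family $\widehat Z^{(w)}$ depending on a real parameter. Rasin and Hydon \cite{rh} and Tongas, Tsoubelis and Xenitidis \cite{ttx} listed the five-point symmetries of all ABS equations. Hierarchies for the whole list were then constructed from master symmetries \cite{x1}, from recursion operators \cite{mwx} and from B\"acklund transformations \cite{rasin}, and their commutators were studied in \cite{x1,x2}. These constructions do not tell whether other symmetries of higher order exist. As far as we know, this question has not been settled even for eq. (\ref{h1}) with constant parameters.

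Less is known when the parameters vary. Garifullin, Habibullin and Yamilov \cite{ghy} constructed hierarchies for eq. (\ref{h1}) with periodic parameters. They proposed that periodicity is also necessary, for H1 and for the rest of the list. They proved this for symmetries of H1 of orders one and two, under a nondegeneracy assumption.

Here we solve the classification problem for all ABS equations, all orders and all nondegenerate sequences $\al_n,\be_m$ (Theorem \ref{main}), and we give the structure of the resulting Lie algebra (Theorem \ref{comm}). For constant parameters the known symmetries turn out to be all there are. In general a hierarchy belongs to a single \emph{value} of the parameters, and it exists exactly when this value occurs with bounded gaps along the whole lattice. The periodicity criterion of \cite{ghy} is true at every order under their nondegeneracy assumption, and false without it.

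As in the symmetry approach to integrability \cite{ly,mwx}, we study the outer coefficients of the Fr\'echet derivative of a symmetry. We write this derivative in a basis of squared eigenfunctions. The obstructions then become the coefficients of a few power series, and we prove that they are independent.

Section \ref{S2} collects the properties of the ABS equations which we need. Section \ref{S3} treats their spectral problem and proves the independence result. In Section \ref{S4} we construct the symmetries, show that there are no others and compute their commutators. Section \ref{S5} contains some final comments.

\section{The ABS equations}\label{S2}

We consider the equations
\begin{equation}\label{eq}
Q(u_{n,m},u_{n+1,m},u_{n,m+1},u_{n+1,m+1};\al_n,\be_m)=0,\qquad (n,m)\in\ZZ^2,
\end{equation}
over $\CC$, where $Q=Q(x,y,z,w;\al,\be)$ is one of the following polynomials \cite{abs,abs2,hiet}:
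\begin{align*}
\mathrm{H1}:\ &(x-w)(y-z)-\al+\be,\\
\mathrm{H2}:\ &(x-w)(y-z)-(\al-\be)(x+y+z+w+\al+\be),\\
\mathrm{H3}_\delta:\ &e^\al(xy+zw)-e^\be(xz+yw)+\delta(e^{2\al}-e^{2\be}),\\
\mathrm{Q1}_\delta:\ &\al(x-z)(y-w)-\be(x-y)(z-w)+\delta\al\be(\al-\be),\\
\mathrm{Q2}:\ &\al(x-z)(y-w)-\be(x-y)(z-w)\\
&\quad+\al\be(\al-\be)(x+y+z+w-\al^2+\al\be-\be^2),\\
\mathrm{Q3}_\delta,\mathrm{Q4}:\ &\sn\al\,(xy+zw)-\sn\be\,(xz+yw)-\sn(\al-\be)(xw+yz)\\
&\quad+\sn\al\,\sn\be\,\sn(\al-\be)(\delta+\kk^2xyzw).
\end{align*}
Here $\delta\in\{0,1\}$ and $\kk$ is the modulus of $\sn$. One has $\kk=0$ for Q3, while $\delta=1$ and $\kk^2\neq0,1$ for Q4. The entries A1 and A2 of \cite{abs} are point equivalent to Q1 and $\mathrm{Q3}_0$.

Let $\Lambda$ be $\{0\}$ for H1, H2, Q1 and Q2, the group $\pi\mathrm i\ZZ$ for H3, and the group of zeros and poles of $\sn$ for Q3 and Q4. Our only assumption is that no square degenerates:
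\[
\al_n-\be_m\notin\Lambda,\qquad\text{and for Q1--Q4 also}\quad \al_n,\be_m\notin\Lambda .
\]
Adding a generator of $\Lambda$ to $\al_j$ is compensated by the change $u\mapsto-u$, or $u\mapsto1/(\kk u)$, on one side of the corresponding column of squares. We therefore normalize the parameters so that \emph{values congruent modulo $\Lambda$ are equal}.

All these equations are $3D$ consistent \cite{abs}: if the equation is imposed on the six faces of a cube, with equal parameters on parallel edges, then generic values at a vertex and at its three neighbours extend uniquely to a solution. Direct substitution gives
\begin{gather}
Q(x,y,z,w;\al,\be)=Q(y,x,w,z;\al,\be)=-Q(x,z,y,w;\be,\al),\label{P1}\\
Q(x,y,z,w;\al,\al)=\sigma(\al)(x-w)(y-z),\label{P2}\\
Q_zQ_w-QQ_{zw}=\ka(\al,\be)\,h(x,y;\al),\label{P3}
\end{gather}
with the following data, where $\Delta(x)=h_y^2-2hh_{yy}$:
\[
\begin{array}{l|l|l|l}
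&\sigma&h&\Delta\\ \hline
\mathrm{H1}&1&1&0\\
\mathrm{H2}&1&2(x+y+\al)&4\\
\mathrm{H3}&e^\al&-2(xy+\delta e^\al)&4x^2\\
\mathrm{Q1}&\al&[(x-y)^2-\delta\al^2]/\sigma&4\delta\\
\mathrm{Q2}&\al&[(x-y)^2-2\al^2(x+y)+\al^4]/\sigma&16x\\
\mathrm{Q3,4}&\sn\al&[x^2+y^2-2\sigma'xy-\sigma^2(\delta+\kk^2x^2y^2)]/\sigma&4(\delta-x^2)(1-\kk^2x^2)
\end{array}
\]
The factor $\ka$ is $\al-\be$ for H1 and H2, $(e^{2\al}-e^{2\be})/2$ for H3, and $\sigma(\al)\sigma(\be)\sigma(\al-\be)$ for Q1--Q4. It is always antisymmetric, and $\ka=\sigma(\al)^2(\al-\be)+O((\al-\be)^2)$. Since (\ref{P3}) is nonzero, the two ends of an edge cannot lie in different factors of $Q$. Hence $Q$ is irreducible.

We define a further biquadratic polynomial $g$ by
\begin{equation}\label{g}
Q_xQ_w-QQ_{xw}=\ka(\al,\be)\,g(y,z;\al,\be).
\end{equation}
By (\ref{P1}) it is symmetric in $y,z$ and antisymmetric in $\al,\be$. By (\ref{P2}) the difference $g-(y-z)^2/(\be-\al)$ is regular at $\al=\be$. Being antisymmetric, it vanishes there:
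\begin{equation}\label{gpole}
g(y,z;\al,\be)=\frac{(y-z)^2}{\be-\al}+O(\be-\al).
\end{equation}

Let us specify the class of functions. Fix any solution of eq. (\ref{eq}) on which $Q_xQ_yQ_zQ_w\ne0$ on every square; generic initial data give such a solution. Near it, the values on one row and one column are free coordinates on the set of solutions. A \emph{function} is a meromorphic germ, at this solution, in finitely many of these coordinates. All rational functions are included.

\section{The spectral problem associated with the ABS equations}\label{S3}

For an edge $(u,\bar u)$ with parameter $\gamma$, the equation
\begin{equation}\label{lax}
Q(u,\bar u,v,\bar v;\gamma,\la)=0
\end{equation}
defines a M\"obius map $\bar v=L(v)$. Reversing the edge inverts $L$. By $3D$ consistency the composition of these maps around a square is the identity. This is the Riccati form of the Lax pair \cite{bs,nij}. From (\ref{P3}) we get
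\[
L_v=-\ka(\gamma,\la)\,h(u,\bar u;\gamma)/Q_{\bar v}^2 .
\]
Together with (\ref{P2}) this shows that, for $v\neq\bar u$,
\begin{equation}\label{deg}
L(v)=u+O(\la-\gamma),\qquad L_v\ \text{has a simple zero at}\ \la=\gamma .
\end{equation}

\subsection{Squared eigenfunctions}

On polynomials $p=p_2v^2+p_1v+p_0$, regarded as vector fields $p\,\partial_v$, we use the M\"obius invariant pairing
\[
\langle p,q\rangle=p_0q_2-\tfrac12p_1q_1+p_2q_0,\qquad\text{so that}\quad\langle p,(v-\zeta)^2\rangle=p(\zeta).
\]
A \emph{section} at the spectral value $\nu$ assigns such a polynomial $\Xi$ to each vertex, in such a way that $\bar\Xi(L(v))=L_v\,\Xi(v)$ on each edge, with $L$ taken at $\la=\nu$. For instance, $\Xi=c(v-\zeta)^2$ is a section if $\bar\zeta=L(\zeta)$ and $\bar c=c/L_v(\zeta)$. At each vertex we put
\[
Z=\langle h(u,\cdot\,;\nu),\Xi\rangle,\qquad \rho(v;\la)=\langle g(v,\cdot\,;\la,\nu),\Xi\rangle .
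\]
By (\ref{gpole}),
\begin{equation}\label{rho}
\rho(v;\la)=\frac{\Xi(v)}{\nu-\la}+O(\nu-\la).
\end{equation}

\begin{lemma}\label{sq}
On each square, $Z$ solves the linearization of eq. (\ref{eq}). On each edge, with $L$ taken at the spectral value $\la$,
\begin{equation}\label{zc}
\bar\rho(L(v);\la)=L_v\,\rho(v;\la)+L_uZ+L_{\bar u}\bar Z .
\end{equation}
\end{lemma}

\begin{proof}
By linearity we may take $\Xi=c(v-\zeta)^2$ with generic $\zeta$. On the surface $Q(u,\bar u,\zeta,\bar\zeta;\gamma,\nu)=0$, eqs. (\ref{P1}), (\ref{P3}) and (\ref{g}) give
\[
Q_uQ_\zeta=-\ka\,h(\bar u,\bar\zeta;\nu),\quad Q_{\bar u}Q_{\bar\zeta}=-\ka\,h(u,\zeta;\nu),\quad Q_uQ_{\bar\zeta}=\ka\,g(\bar u,\zeta;\gamma,\nu).
\]
Since $\bar c=-c\,Q_{\bar\zeta}/Q_\zeta$, it follows that
\begin{equation}\label{nb}
Q_uZ+Q_{\bar u}\bar Z=0,\qquad \bar Z=\rho(\bar u;\gamma).
\end{equation}
Consider the cube with bottom values $u$ and top values $\zeta$. Freeze the top face and move one bottom vertex. The side faces determine the motion of the other three bottom vertices, and by $3D$ consistency the bottom equation remains true. By the first relation in (\ref{nb}), $Z$ is the velocity of such a motion. This proves the first claim.

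Now apply this claim to the square (\ref{lax}). By the second relation in (\ref{nb}), the values of $Z$ at its vertices $v$ and $\bar v$ are $\rho(v;\la)$ and $\bar\rho(\bar v;\la)$. This gives (\ref{zc}).
\end{proof}

\subsection{Formal solutions}

When we work on one row we omit the index $m$. The edge $j$ joins $u_j$ to $u_{j+1}$, and it is an \emph{$a$-edge} if $\al_j=a$. The value $a$ is \emph{syndetic} if, for some $N$, any $N$ consecutive edges include an $a$-edge. In this case we number the $a$-edges as $\dots<j_0<0\le j_1<\cdots$ and we put $t=\la-a$. For constant parameters the series in the next lemma appear in \cite{rasin}. For periodic H1 they correspond to the formal diagonalization of \cite{ghy}.

\begin{lemma}\label{formal}
Let $a$ be syndetic.

{\rm(a)} On each row, eq. (\ref{lax}) has unique power series solutions $v^\pm_n$ in $t$ such that $v^-_{j+1}=u_j+O(t)$ and $v^+_j=u_{j+1}+O(t)$ for all $a$-edges $j$. If $j_s<n\le j_{s+1}$, the coefficient of $t^r$ in $v_n^-$ is a rational function of $u_{j_{s-r}},\dots,u_n$, and that in $v^+_n$ is a rational function of $u_n,\dots,u_{j_{s+r+1}+1}$. These series also satisfy eq. (\ref{lax}) on the vertical edges.

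{\rm(b)} Let $D$ be a derivation of the ring of power series in $t$, and let $V$ be quadratic polynomials, one at each vertex of a row, such that on its edges
\begin{equation}\label{DV}
\bar V(L(v))=L_vV(v)+(DL)(v).
\end{equation}
If all $V(v^\pm)$ are power series in $t$, then $Dv^\pm=V(v^\pm)$.
\end{lemma}

\begin{proof}
We treat $v^-$; the case of $v^+$ is its mirror image. For $j_s<n\le j_{s+1}$, the constant term of $v_n^-$ is the image of $u_{j_s}$ under an invertible M\"obius map which does not involve $u_{j_s}$. So it is algebraically independent of $u_n$, $u_{n+1}$ and the vertical neighbours of $u_n$, and no denominator below vanishes at $t=0$.

For $r\ge1$, the coefficient of $t^r$ in $v^-_{n+1}=L(v^-_n)$ is $L_v|_{t=0}$ times that in $v^-_n$, plus a function of $u_n$, $u_{n+1}$ and the lower coefficients of $v_n^-$. On an $a$-edge the first term is absent, by (\ref{deg}). Induction on $r$ gives existence, uniqueness and the stated dependence.

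Transport $v^-$ to the next row $\wt u$ along the vertical edges. By $3D$ consistency we get a solution on that row. For an $a$-edge $j$, its constant term at $j+1$ is $\wt u_j$, by eq. (\ref{eq}). So it is the series $\wt v^-$ of that row.

For (b), the differences $d_n=Dv^-_n-V(v^-_n)$ satisfy $d_{n+1}=L_vd_n$. Each $a$-edge to the left of $n$ contributes a factor $t$. Thus $d_n$ is divisible by every power of $t$.
\end{proof}

\subsection{Evolution from one row to the next}\label{strip}

In this subsection we consider two adjacent rows $u_n$, $\wt u_n$, joined by edges with parameter $\be$, and we assume that $\al_n$ is periodic. All its values are then syndetic. Later such a strip will be obtained from a finite piece of the given lattice by continuing its parameters periodically. The values $u_n$ outside the piece are then new indeterminates, on which functions depend rationally.

We describe a variation of the lower row by the vector $f=(f_i)$, where $f_i$ is the variation of $u_{i+1}$. The linearized equation on the square $i$ is
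\begin{equation}\label{lin}
Q_xf_{i-1}+Q_yf_i+Q_z\wt f_{i-1}+Q_w\wt f_i=0 .
\end{equation}
For vectors vanishing for $i\ll0$ it reads $\wt f=\Phi f$, where $\Phi$ is an invertible lower triangular matrix.

Let $M$ be the map $L$ on the edge $(u_0,\wt u_0)$. For each value $a$ of $\al_n$ we put
\[
\mu_a=\frac1{M_v(v_0^-)}=\sum_{r\ge0}\mu_{a,r}t^r,\qquad d\log\mu_a=\sum_{r\ge0}\omega_{a,r}t^r ,
\]
where $d$ acts on the lattice values. Note that $\mu_{a,0}\ne0$.

Take the section $c(v-v^-)^2$ at $\nu=a+t$, with $c=1$ at $u_0$. By (\ref{deg}), $Z_{i+1}$ has order exactly $-s$ in $t$ for $j_s\le i<j_{s+1}$. Let $e_{j_s}$ be the coefficient of $t^{-s}$ in the vector $(Z_{i+1})$. Letting $a$ vary, we get a vector $e_j$ for every edge $j$. These vectors are the columns of an invertible lower triangular matrix $E$, which depends only on the lower row. In the same way the upper row gives $\wt E$.

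On the upper row our section is $\mu_a$ times the one normalized at $\wt u_0$. So Lemma \ref{sq} gives
\begin{equation}\label{jordan}
\Phi\,e_{j_s}=\sum_{r\ge0}\mu_{a,r}\,\wt e_{j_{s+r}} .
\end{equation}
The classification rests on the following property of these multipliers.

\begin{lemma}\label{key}
Let $\theta=\sum\theta_ndu_n$ and $\wt\theta=\sum\wt\theta_nd\wt u_n$ be finite sums, where the $\theta_n$ are functions of the lower row and the $\wt\theta_n$ are functions of the upper row. Suppose that
\[
\wt\theta-\theta=\sum c_{a,r}\,\omega_{a,r},
\]
a finite sum with constant coefficients. Then all $c_{a,r}=0$ and $\theta=\wt\theta=0$.
\end{lemma}

\begin{proof}
Take a section at a generic $\nu$, with values $\Xi$ and $\wt\Xi$ at $u_0$ and $\wt u_0$, and regard $Z$ as a derivation. By (\ref{zc}) and Lemma \ref{formal}(b), $Zv^-=\rho(v^-;\la)$. Differentiating (\ref{zc}) with respect to $v$, we then find
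\[
Z\log M_v(v_0^-)=\wt\rho_v(\wt v_0^-;\la)-\rho_v(v_0^-;\la).
\]
Let $F_{a,r}(\Xi)$ be the coefficient of $t^r$ in $\rho_v(v_0^-;a+t)$, and put
\[
J(\Xi)=\theta(Z)+\sum c_{a,r}F_{a,r}(\Xi).
\]
This is a linear form in $\Xi$. Its coefficients are finite sums of functions of the lower row multiplied by meromorphic functions of $\nu$. Define $\wt J$ in the same way on the upper row. The hypothesis gives $\wt J(\wt\Xi)=J(\Xi)$. Writing $J[\zeta]$ for the polynomial $J((v-\zeta)^2)$, we obtain
\begin{equation}\label{JJ}
\wt J[M(\zeta)]=M_v(\zeta)\,J[\zeta],
\end{equation}
with $M$ taken at $\nu$.

Suppose that $J$ and $\wt J$ are nonzero, and expand (\ref{JJ}) at $\nu=\be$. By (\ref{deg}), $M(\zeta)$ tends to $u_0$ and $M_v$ has a simple zero. The leading Laurent coefficient of $\wt J$ is a nonzero polynomial whose coefficients are functions of the upper row. It does not vanish at $u_0$, because $u_0$ is independent of that row. Hence $\ord\wt J=\ord J+1$. Exchanging the rows gives $\ord J=\ord\wt J+1$, a contradiction. So $J=0$ identically in $\nu$ and $\Xi$.

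Now fix $a$ and put $\nu=a+\ep$. We evaluate $J$ on
\begin{equation}\label{Xi}
\Xi_a(v)=\frac{(v-v^+)(v-v^-)}{v^+-v^-},
\end{equation}
with $v^\pm$ taken at $\nu$. This is a section, since it is the vector field with zeros $v^\pm$ and with slope $1$ at $v^+$. For this section, $\theta(Z)$ and the $F_{b,r}$ with $b\ne a$ are power series in $\ep$. By (\ref{rho}),
\[
\rho_v(v_0^-;a+t)=-\frac1{\ep-t}+(\text{a power series in $t$ and $\ep$}).
\]
Thus $F_{a,r}=-\ep^{-r-1}+O(1)$, and $J=0$ forces $c_{a,r}=0$ for all $r$.

We are left with $\theta(Z)=0$ for every section. In particular $\theta(e_j)=0$ for all $j$. If $j$ were the largest index with $\theta_{j+1}\ne0$, we would have $\theta(e_j)=\theta_{j+1}E_{jj}\neq0$. Hence $\theta=0$, and then $\wt\theta=0$.
\end{proof}

\section{Symmetries of the ABS equations}\label{S4}

A family $K=(K_{n,m})$ of functions has \emph{order at most $N$} if each $K_{n,m}$ depends only on $u_{n+i,m}$ and $u_{n,m+j}$ with $|i|,|j|\le N$. By eq. (\ref{eq}) this covers any function of the $u_{n+i,m+j}$ with $|i|,|j|\le N$. We assume no relation between the functions at different sites.

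An \emph{extended symmetry} is a family $K$ of finite order, together with constants $\dot\al_n,\dot\be_m$, such that on every square
\begin{equation}\label{det}
Q_xK_{n,m}+Q_yK_{n+1,m}+Q_zK_{n,m+1}+Q_wK_{n+1,m+1}+Q_\al\dot\al_n+Q_\be\dot\be_m=0 .
\end{equation}
It is a \emph{symmetry} if all $\dot\al_n$ and $\dot\be_m$ vanish. By (\ref{P1}), the reflections $n\mapsto-n$, $m\mapsto-m$ and the exchange $n\leftrightarrow m$ preserve the class (\ref{eq}). So each statement about rows has a mirror image, and an analogue for columns.

\subsection{Lie point symmetries}

Put $\tau=(-1)^{n+m}$. The table below gives a basis of a space $\mathfrak p$ of functions of $u=u_{n,m}$, and a basis of a space $\mathfrak a$ of affine functions $\xi(\la)$. It also defines a linear map $\xi\mapsto\phi^\xi$.
\[
\begin{array}{l|l|l}
&\mathfrak p&(\xi,\phi^\xi)\\ \hline
\mathrm{H1}&1,\ \tau,\ \tau u&(1,0),\ (\la,u/2)\\
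\mathrm{H2}&\tau&(1,-1/2),\ (\la,u)\\
\mathrm{H3}_0&u,\ \tau u&(1,u/2)\\
\mathrm{H3}_1&\tau u&(1,u/2)\\
\mathrm{Q1}_0&1,\ u,\ u^2&(\la,u)\\
\mathrm{Q1}_1&1&(\la,u)\\
\mathrm{Q2}&\text{none}&(\la,2u)\\
\mathrm{Q3}_0&u&\text{none}\\
\mathrm{Q3}_1,\ \mathrm{Q4}&\text{none}&\text{none}
\end{array}
\]
For constant parameters these generators are known \cite{rh,ttx}. We need to know that nothing is added when the parameters vary independently of each other.

\begin{proposition}\label{point}
The extended symmetries of order zero are exactly $K=\phi+\phi^\xi$, $\dot\al_n=\xi(\al_n)$, $\dot\be_m=\xi(\be_m)$, with $\phi\in\mathfrak p$ and $\xi\in\mathfrak a$.
\end{proposition}

\begin{proof}
Substitution shows that these satisfy (\ref{det}). Conversely, let $\phi_1(x)$, $\phi_2(y)$, $\phi_3(z)$, $\phi_4(w)$ be the values of $K$ on a square. For fixed $y$ and $w$ the map $x\mapsto z$ is M\"obius. By (\ref{det}), $\phi_3-z_x\phi_1$ is an infinitesimal variation of this map, so it is a quadratic polynomial in $z$. Three differentiations give $\phi_3'''\,z_x^2=\phi_1'''$. Regard the square as the square $-1$ of a strip with constant parameter $a$. Then $z_x=1/\mu_{a,0}$. If $\phi_1'''\neq0$, we get $d\log\phi_3'''-d\log\phi_1'''=2\omega_{a,0}$, against Lemma \ref{key}. So all $K_{n,m}$ are polynomials of degree at most two.

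The left side of (\ref{det}), minus $\frac12Q\sum\phi_i'$, is now affine in each variable and vanishes on $Q=0$. Hence it lies in $\CC Q$. The passages from $Q$ to $\ka h$ and from $h$ to $\Delta$ are M\"obius covariant. Therefore
\begin{equation}\label{hcov}
\phi_1h_x+\phi_2h_y-(\phi_1'+\phi_2')h+\dot\al\,h_\al\in\CC h,\qquad\phi_1\Delta'-2\phi_1'\Delta\in\CC\Delta,
\end{equation}
and the same holds on vertical edges. The second relation gives $K=0$ for Q4 and $\mathrm{Q3}_1$, $K=cu$ for $\mathrm{Q3}_0$, Q2 and H3, and $K=cu+d$ for $\mathrm{Q1}_1$ and H2. For H1 the first relation gives $K=cu+d$. So far $c$ and $d$ may depend on the vertex.

\emph{Q1--Q4, except $\mathrm{Q1}_0$.} The terms $x^2$ and $y^2$ in (\ref{hcov}) show that $c$ is constant. Subtracting an entry of the table we get $c=0$. For $\mathrm{Q1}_1$ the linear terms then show that $d$ is constant, and we subtract it too. Now $K=0$. Since $x^2$ has coefficient $1$ in $\sigma h$, (\ref{hcov}) gives $\dot\al\,(\sigma h)_\al=0$. But $(\sigma h)_\al\neq0$; for Q4 this holds because $\sn'$ and $\sn''$ have no common zero. So $\dot\al=0$, and likewise $\dot\be=0$.

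\emph{$\mathrm{Q1}_0$.} Here (\ref{hcov}) says that $\phi_1$ and $\phi_2$ are the same polynomial. After subtracting it we have $\dot\al Q_\al+\dot\be Q_\be\in\CC Q$. This means that $\dot\al_n/\al_n=\dot\be_m/\be_m$ for all $n,m$.

\emph{H1--H3.} The quadratic terms of $Q$ give $c_1=c_4$ and $c_2=c_3$, so $c$ is a combination of $1$ and $\tau$. For H3 they also give $\dot\al_n=\dot\be_m$, and if $\delta=1$ the constant term gives $\dot\al_n=c_1+c_2$. For H1 the lower terms give $d_1=d_4$, $d_2=d_3$ and $\dot\al_n-\dot\be_m=(c_1+c_2)(\al_n-\be_m)$. For H2, (\ref{hcov}) shows that $c$ is constant, and we reduce to $c=0$. The linear terms of $Q$ then give $d_1=d_4$, $d_2=d_3$ and $\dot\al_n=\dot\be_m$, while (\ref{hcov}) gives $d_1+d_2+\dot\al_n=0$. In each case we obtain the entries of the table.
\end{proof}

\subsection{Generalized symmetries}

We give the constructions for a value $a$ of the sequence $\al_n$. For a value of $\be_m$ one uses columns instead of rows. The two sequences have no common value, so we can use the same notation in both cases.

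\subsubsection{The isospectral hierarchies}

Let $a$ be syndetic. We apply Lemma \ref{sq} to the section (\ref{Xi}), taken at $\la=a+t$. It shows that the coefficients $X^{a,k}$ of
\begin{equation}\label{X}
X_a(\la)=\langle h(u,\cdot\,;\la),\Xi_a\rangle=\frac{h(u,v^-;\la)}{v^+-v^-}+\frac12h_v(u,v^-;\la)=\sum_{k\ge1}X^{a,k}\,t^{k-1}
\end{equation}
solve the linearized equation. By Lemma \ref{formal} they are rational and of finite order, so they are symmetries. For constant parameters this generating function is due to Rasin \cite{rasin}.

We call $[j_s,j_{s+k}]$ an \emph{$(a,k)$-interval}, of length $j_{s+k}-j_s$. For a family $K$ and a given row we put
\[
A_{ij}[K]=\frac{\partial K_{i+1}}{\partial u_{j+1}},\qquad i<j .
\]

\begin{lemma}\label{corner}
One has $A_{ij}[X^{a,k}]=0$ unless $[i,j]$ is contained in an $(a,k)$-interval. If $[i,j]$ is an $(a,k)$-interval, then $A_{ij}[X^{a,k}]$ depends nontrivially on $u_i$.
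\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{formal}(a). Let $[i,j]$ be an $(a,k)$-interval. We have $\partial v^+_j/\partial u_{j+1}=1+O(t)$. The series $v^+_{i+1}$ is obtained from $v^+_j$ by crossing the edges $j-1,\dots,i+1$, of which $k-1$ are $a$-edges. By (\ref{deg}), $\partial v^+_{i+1}/\partial u_{j+1}=Ct^{k-1}+O(t^k)$, where $C\neq0$ does not involve $u_i$. Therefore
\[
A_{ij}[X^{a,k}]=-C\,\frac{h(u_{i+1},u_i;a)}{(v^+_{i+1}|_{t=0}-u_i)^2}.
\]
This has a double pole in $u_i$, because $v^+_{i+1}|_{t=0}$ and $u_{i+1}$ are algebraically independent.
\end{proof}

\subsubsection{The non-isospectral flows}

A \emph{block} is an interval $B=[i,j]$ between two consecutive $a$-edges, where $a$ need not be syndetic. On the columns $i<n\le j$, the formula for $X^{a,1}$ involves only $u_i,\dots,u_{j+1}$ and $\al_i,\dots,\al_j$. So it makes sense for any block. Let $X^B$ be given by this formula on these columns, and by zero elsewhere. Lemma \ref{corner} applies to $X^B$, with $B$ as its only interval. For constant parameters the next lemma is the known master symmetry identity \cite{ttx,tx}.

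\begin{lemma}\label{block}
$X^B$ is an extended symmetry with $\dot\al_i=-1$ and $\dot\al_j=1$, all other parameters being fixed.
\end{lemma}

\begin{proof}
The claim involves only the parameters of the block, so we may assume that $a$ is syndetic. Let $(x,y,z,w)$ be a square with parameters $(a,\be)$. On its edge $(x,z)$ take a section at $\nu=a$ with $\Xi(y)=0$ and $\Xi_v(y)=1$. Then $\bar\Xi(w)=0$ and $\bar\Xi_v(w)=1$. Put $v=y$ in (\ref{zc}) and let $\la\to a$. By (\ref{rho}), $\rho(y;\la)\to0$ and $\bar\rho(L(y);\la)\to-L_\la$. Hence $L_xZ+L_z\bar Z+L_\la=0$, that is
\begin{equation}\label{half}
Q_xZ+Q_z\bar Z+Q_\al=0 .
\end{equation}
The section $\Xi_a$ at $t=0$ has the required properties on the left side of every square lying over an $a$-edge. On such a square, the two left values of $X^{a,1}$ therefore contribute $-Q_\al$ to (\ref{det}). Since $X^{a,1}$ is a symmetry, the two right values contribute $Q_\al$. This gives the claim on the squares $j$ and $i$. On any other square $X^B$ agrees with $X^{a,1}$ or with $0$.
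\end{proof}

\subsubsection{The non-autonomous symmetries}

The $a$-edges cut a row into pieces, which we call the \emph{gaps} of $a$. The finite gaps correspond to the blocks. We call $a$ \emph{recurrent} if it occurs infinitely often and its blocks have bounded length. Such a value either is syndetic or has exactly one infinite gap.

For recurrent $a$, let $\chi_a(n)$ be the function which increases by $1$ across each $a$-edge and is constant on the gaps. We normalize it by $\chi_a(0)=0$ if $a$ is syndetic, and by $\chi_a=0$ on the infinite gap otherwise. Then $\chi_aX^{a,1}$ is a well defined combination of the $X^B$, of finite order. By Lemma \ref{block} it is an extended symmetry with $\dot\al_j=-1$ on all $a$-edges.

Let $\mathfrak a_0$ be the space of those $\xi\in\mathfrak a$ which vanish at all values of $\al_n$ and $\be_m$, except possibly at finitely many recurrent ones. For $\xi\in\mathfrak a_0$ the variations of the parameters cancel in
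\begin{equation}\label{Y}
Y^\xi=\phi^\xi+\sum_a\xi(a)\,\chi_a\,X^{a,1},
\end{equation}
where $a$ runs over the values of both sequences with $\xi(a)\ne0$. So $Y^\xi$ is a symmetry.

\subsection{Classification}

We can now state the main result.

\begin{theorem}\label{main}
Every symmetry of eq. (\ref{eq}) can be written in exactly one way as a finite sum
\[
K=\phi+Y^\xi+\sum_{a,k}c_{a,k}X^{a,k},\qquad\phi\in\mathfrak p,\quad\xi\in\mathfrak a_0,\quad c_{a,k}\in\CC,
\]
where $k\ge1$ and $a$ runs over the syndetic values of $\al_n$ and of $\be_m$. Conversely, every such sum is a symmetry.
\end{theorem}

The proof needs two more lemmas. The first is well known for autonomous symmetries, see \cite{mwx}.

\begin{lemma}\label{split}
For an extended symmetry, $\partial^2K_{n,m}/\partial u_{n+i,m}\partial u_{n,m+j}=0$ whenever $i,j\ne0$.
\end{lemma}

\begin{proof}
By reflection we may assume $i,j>0$. Among all nonzero derivatives of this kind, at all sites, take one with $i+j$ maximal. Use the row and the column through $(n,m)$ as coordinates. Apply $\partial^2/\partial u_{n+i,m}\partial u_{n,m+j}$ to (\ref{det}) on the square whose upper right corner is $(n,m)$.

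The coefficients of (\ref{det}) depend on neither variable. The row $m-1$ does not depend on $u_{n,m+j}$, and $u_{l,m-1}$ depends on $u_{n+i,m}$ only if $l\ge n+i$. The analogous statement holds for the column $n-1$. So the other three corners contribute only mixed derivatives with a larger value of $i+j$, and these vanish. The chosen derivative is therefore zero as well.
\end{proof}

By a \emph{horizontal combination} we mean an expression
\[
W=\sum_{a,\ k\ge2}c_{a,k}X^{a,k}+\sum_Bc_BX^B,
\]
built from values of $\al_n$, in which the intervals of the terms with nonzero coefficient have bounded length. The first sum is then finite, and the second is locally finite. So $W$ is an extended symmetry. An interval $[i,j]$ determines $a$ and $k$, and hence belongs to only one term. Thus Lemma \ref{corner} gives:
\begin{equation}\label{star}
\text{if $[i,j]$ is a longest interval of $W$, then $A_{ij}[W]$ depends on $u_i$.}
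\end{equation}

\begin{lemma}\label{right}
For every extended symmetry $K$ there is a horizontal combination $W$ such that $A_{ij}[K-W]=0$ for all $i<j$ and on all rows.
\end{lemma}

\begin{proof}
\emph{Step 1: a matrix equation.} Let $K$ have order at most $N$, where $N\geq1$. Fix two adjacent rows and let $A$, $\wt A$ be the arrays $A_{ij}[K]$ on them. They vanish for $j-i>N$. By Lemma \ref{split}, each depends only on its own row.

Differentiate (\ref{det}) on the square $i$ with respect to $u_{j+1}$, $j>i$, using the lower row and the column $i$ as coordinates. We find that $f_i=A_{ij}$ and $\wt f_i=(\wt A\Phi)_{ij}$ satisfy (\ref{lin}) for all $i<j$. Hence
\begin{equation}\label{mat}
(\wt A\Phi)_{ij}=(\Phi A)_{ij},\qquad i<j .
\end{equation}
When an array is multiplied on either side by a lower triangular matrix, the entry $(i,j)$ of the result involves only entries $(i',j')$ with $[i',j']\supset[i,j]$. In particular, by (\ref{mat}), $A=0$ if and only if $\wt A=0$. It is therefore enough to find $W$ which works on one row.

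\emph{Step 2: a finite window.} Let $\PP$ be the set of intervals $[i,j]$, $i<j$, which meet $[-T,T]$. It is closed under enlarging intervals. The entries and the equations (\ref{mat}) indexed by $\PP$ involve only the piece $|n|\le T+3N$ of the strip. We continue the parameters of this piece periodically, as in Section \ref{strip}.

Let $S$ be the complex vector space of all solutions $(A,\wt A)$ of (\ref{mat}) on $\PP$ which vanish for $j-i>N$, with $A$ depending on the lower row and $\wt A$ on the upper row. We shall bound $\dim S$. Put $R=E^{-1}AE$ and $\wt R=\wt E^{-1}\wt A\wt E$ on $\PP$. These arrays also vanish for $j-i>N$, and each depends only on its own row. By (\ref{jordan}), eq. (\ref{mat}) becomes
\begin{equation}\label{toep}
\sum_{r\ge0}\mu_{\al_j,r}\,\wt R_{i,j(r)}=\sum_{r\ge0}\mu_{\al_i,r}\,R_{i(-r),j}.
\end{equation}
Here $j(r)$ is the $r$-th edge after $j$ with parameter $\al_j$, and $i(-r)$ is the $r$-th edge before $i$ with parameter $\al_i$.

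Suppose that $(R_{ij},\wt R_{ij})\ne(0,0)$ for some interval with $\al_i\ne\al_j$, and take a longest such interval. Then (\ref{toep}) reduces to $\mu_{\al_j,0}\wt R_{ij}=\mu_{\al_i,0}R_{ij}$, so that
\[
d\log\wt R_{ij}-d\log R_{ij}=\omega_{\al_i,0}-\omega_{\al_j,0}.
\]
This contradicts Lemma \ref{key}. So only entries with $\al_i=\al_j$ survive, and (\ref{toep}) splits into a separate system for each value $a$.

Fix $a$ and $k\ge1$. Suppose that $R$ and $\wt R$ vanish on the $(a,l)$-intervals for all $l>k$. On an interval $[j_s,j_{s+k}]\in\PP$, eq. (\ref{toep}) says that the entries of $R$ and $\wt R$ are equal. By Lemma \ref{key}, applied to their differentials, they are equal to a constant $c_s$.

If $k\ge2$, and if $[j_{s-1},j_{s+k-1}]$ and $[j_s,j_{s+k}]$ both belong to $\PP$, then so does their intersection $[i,j]$. There (\ref{toep}) reads
\[
\wt R_{ij}-R_{ij}=(c_{s-1}-c_s)\,\mu_{a,1}/\mu_{a,0}.
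\]
Since $d(\mu_{a,1}/\mu_{a,0})=\omega_{a,1}$, Lemma \ref{key} gives $c_{s-1}=c_s$. So for $k\ge2$ all the $c_s$ coincide. They vanish unless
\begin{equation}\label{short}
\text{all $(a,k)$-intervals in $\PP$ have length at most $N$.}
\end{equation}
Descending in $k$, we conclude that $\dim S$ is at most the number of pairs $(a,k)$, $k\ge2$, satisfying (\ref{short}), plus the number of blocks in $\PP$ of length at most $N$.

The corresponding $X^{a,k}$ and $X^B$ give elements of $S$, by Step 1 and Lemma \ref{corner}. They are linearly independent, by the argument for (\ref{star}) applied within $\PP$. So they form a basis of $S$, and $A[K]$ agrees on $\PP$ with the array of a combination of them.

\emph{Step 3: removing the window.} A pair satisfying (\ref{short}) has $k\le N$ and $a\in\{\al_{-N},\dots,\al_N\}$, so there are finitely many candidates. For such a pair, each $a$-edge in $[-T,T]$ has $k$ further $a$-edges within distance $N$ on each side. If this holds for arbitrarily large $T$, then in the original sequence $a$ is syndetic and all $(a,k)$-intervals have length at most $N$. Hence for large $T$ only pairs of the latter kind occur. Their arrays on $\PP$, and those of the blocks used in Step 2, are not affected by the periodic continuation.

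Let $W$ be the general combination of these $X^{a,k}$ and of all $X^B$ with $B$ of length at most $N$. The conditions $A_{ij}[K-W]=0$ form a linear system over $\CC$ for its coefficients. Each equation contains finitely many unknowns, and by Step 2 each finite subsystem is solvable. No finite combination of the equations can therefore give $0=1$, and so the whole system is solvable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The converse has already been proved. Let $K$ be a symmetry. The reflection $n\mapsto-n$ exchanges $v^+$ and $v^-$, so it only changes the signs of the $X^{a,k}$ and $X^B$. By the mirror image of Lemma \ref{right}, there is a horizontal combination $W$ such that $(K-W)_{n,m}$ does not depend on $u_{l,m}$ for $l<n$. By Lemma \ref{right} itself, $A[K-W]=A[W_1]$ for another horizontal combination $W_1$. If $W_1$ had a nonzero coefficient, (\ref{star}) would make some $(K-W)_{i+1}$ depend on $u_i$. Hence $W_1=0$, and $(K-W)_{n,m}$ depends only on its column.

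In the same way we subtract a vertical combination. What remains is an extended symmetry of order zero. By Proposition \ref{point} it is $\phi+\phi^\xi$, with $\phi\in\mathfrak p$ and $\xi\in\mathfrak a$.

It remains to use the condition that $K$ fixes the parameters. Let $N$ bound the lengths of the intervals in the two combinations, and fix a value $a$. Assign to each finite gap of $a$ the coefficient $c_B$ of its block, and to each infinite gap the number $0$. By Lemma \ref{block}, the condition says that this number increases by $\xi(a)$ across each $a$-edge.

If $\xi(a)=0$, the number is a constant $c_{a,1}$. It vanishes unless all gaps of $a$ have length at most $N$, and each sequence has at most $N$ such values.

If $\xi(a)\ne0$, the number vanishes on at most one gap. All other gaps are then finite and of length at most $N$, so $a$ is recurrent. Moreover, on some half-line $a$ occurs among any $N$ consecutive edges, and each sequence has at most $2N$ such values. Hence $\xi\in\mathfrak a_0$. The number attached to the gaps is $\xi(a)\chi_a+c_{a,1}$, where the constant $c_{a,1}$ is zero if there is an infinite gap. This gives the required representation.

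To prove uniqueness, suppose that a sum as in the theorem vanishes. By (\ref{star}) and its vertical analogue, $c_{a,k}=0$ for $k\ge2$, and $\xi(a)\chi_a+c_{a,1}=0$ on all blocks. So $c_{a,1}=0$ and $\xi(\al_0)=\xi(\be_0)=0$. Since $\xi$ is affine, $\xi=0$. Finally $\phi=0$.
\end{proof}

\subsection{Commutation relations}

A symmetry acts on functions as a derivation, and we put $[K_1,K_2]=K_1(K_2)-K_2(K_1)$. For constant parameters, relations of the following kind were obtained in \cite{lp,x1,x2}.

\begin{theorem}\label{comm}
For $\phi\in\mathfrak p$, $\xi,\eta\in\mathfrak a_0$ and syndetic values $a,b$,
\begin{gather*}
[X^{a,k},X^{b,l}]=0,\qquad[\phi,X^{a,k}]=0,\qquad[\phi,Y^\xi]=[\phi,\phi^\xi],\\
[Y^\xi,X^{a,k}]=-k\,\xi(a)X^{a,k+1}-k\,\xi'X^{a,k},\qquad[Y^\xi,Y^\eta]=Y^{\xi\eta'-\eta\xi'} .
\end{gather*}
\end{theorem}

\begin{proof}
At a given vertex each relation involves finitely many parameters, and the normalization of the $\chi_a$ will play no role. So we may assume that both sequences are periodic.

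Suppose that $D=K+\xi(\la)\partial_\la$ and $V$ satisfy the hypotheses of Lemma \ref{formal}(b). Then $D\Xi_a=V_v\Xi_a-V(\Xi_a)_v$. By the invariance of the pairing,
\begin{equation}\label{DX}
DX_a(\la)=\langle Kh_u+\xi h_\la+Vh_v-V_vh,\ \Xi_a\rangle,\qquad h=h(u,v;\la).
\end{equation}

First take $K=X_b(\nu)$, $\xi=0$ and $V=\rho$, which is allowed by (\ref{zc}). If $a=b$, we compute with power series in $\la-a$ and $\nu-a$, with $\la-\nu$ inverted; by (\ref{rho}), $\rho(v^\pm;\la)$ has no pole. The right side of (\ref{DX}) is bilinear in $\Xi_b$ and $\Xi_a$. On the pair $(v-y)^2$, $(v-z)^2$ it takes the value
\[
h(u,y;\nu)\,h_u(u,z;\la)+g\,h_z(u,z;\la)-g_z\,h(u,z;\la),\qquad g=g(z,y;\la,\nu).
\]
This is symmetric under $(y,\nu)\leftrightarrow(z,\la)$. Indeed, its symmetry is the identity $\Omega\wedge d\Omega=0$ for
\[
\Omega=g(y,z;\nu,\la)\,du-h(u,z;\la)\,dy+h(u,y;\nu)\,dz,
\]
and by (\ref{P1}), (\ref{P3}) and (\ref{g}) the form $\Omega$ is proportional to $dw$ on $Q(u,y,z,w;\nu,\la)=0$. Hence $[X_a(\la),X_b(\nu)]=0$.

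For $K=\phi\in\mathfrak p$ take $\xi=0$, and let $V$ be $\phi(v)$ with $\tau$ replaced by $-\tau$. For $K=\phi^\xi$ let $V=\phi^\xi(v)$. In both cases the two tables give
\begin{equation}\label{hom}
Kh_u+\xi h_\la+Vh_v-V_vh=(K_u-\xi')h .
\end{equation}
In the first case (\ref{DV}) holds, by Proposition \ref{point} applied to the square (\ref{lax}). So $\phi(X_a)=\phi_uX_a$, which gives the two relations containing $\phi$.

For $K=Y^\xi$ take $V=\phi^\xi(v)+\sum_b\xi(b)\chi_b\rho_b$, where $\rho_b$ corresponds to the section $\Xi_b$ at $\nu=b$. On the square (\ref{lax}), the first term varies $(\gamma,\la)$ by $(\xi(\gamma),\xi(\la))$. By (\ref{zc}), (\ref{nb}) and (\ref{half}), the sum varies them by $(-\xi(\gamma),0)$. So (\ref{DV}) holds, and $V(v^\pm)$ has no pole, by (\ref{rho}). Now (\ref{DX}) and (\ref{hom}) give
\begin{equation}\label{YX}
Y^\xi(X_a)=\phi^\xi_uX_a+\sum_b\xi(b)\chi_b\,X^{b,1}(X_a)-\partial_\la(\xi X_a).
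\end{equation}
The first two terms add up to $X_a(Y^\xi)$. Hence $[Y^\xi,X_a]=-\partial_\la(\xi X_a)$, which is the fourth relation.

Finally, insert (\ref{YX}) at $\la=a$ into
\[
Y^\xi(Y^\eta)=\phi^\eta_uY^\xi+\sum_a\eta(a)\chi_aY^\xi(X^{a,1})
\]
and antisymmetrize in $\xi,\eta$. What remains is $[\phi^\xi,\phi^\eta]+\sum_a(\xi\eta'-\eta\xi')(a)\chi_aX^{a,1}$. By the table, $[\phi^\xi,\phi^\eta]=\phi^{\xi\eta'-\eta\xi'}$.
\end{proof}

\subsection{Constant and periodic parameters}

If the parameters are constant, then $\mathfrak a_0=\mathfrak a$, the $Y^\xi$ have order at most one, and $X^{a,k}$ has order $k$. Theorem \ref{main} and (\ref{star}) give the following count.

\begin{corollary}
For constant parameters and $N\ge1$, the symmetries of order at most $N$ form a space of dimension $2N+\dim\mathfrak p+\dim\mathfrak a$. For the lpKdV equation this is $2N+5$. A basis of all its symmetries consists of $1$, $\tau$, $\tau u$, the hierarchies $X^{\al,k}$, $X^{\be,k}$, and the two symmetries
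\[
Y^\xi=\frac{\xi(\al)\,n}{u_{n+1,m}-u_{n-1,m}}+\frac{\xi(\be)\,m}{u_{n,m+1}-u_{n,m-1}}+\frac{\xi'}2\,u_{n,m},\qquad\xi=1,\ \la .
\]
\end{corollary}

The equation of \cite{lp} becomes eq. (\ref{h1}), with $\al=-p^2$ and $\be=-q^2$, when $pn+qm$ is subtracted from the field. Their symmetry $\widehat Z^{(w)}$ is then $Y^\xi$, for the affine function with $\xi(\al)=-p^w$ and $\xi(\be)=-q^w$. So this family spans a two-dimensional Lie algebra, whose commutators are given by Theorem \ref{comm}. No other choice of the operator in Theorem 1 of \cite{lp} can lead outside the span of the basis above.

\begin{corollary}
{\rm(a)} The symmetries of eq. (\ref{eq}) which depend only on the values in their own row form an infinite-dimensional space if and only if $\al_n$ has a syndetic value.

{\rm(b)} A symmetry of order $N\geq1$ with $\partial K_{n,m}/\partial u_{n\pm N,m}\ne0$ for all $n,m$ exists if and only if $\al_{n+N}=\al_n$ for all $n$.
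\end{corollary}

\begin{proof}
Part (a) follows from Theorem \ref{main} and the vertical analogue of (\ref{star}). For (b), by (\ref{star}) the horizontal intervals of $K$ have length at most $N$. Since $A_{i,i+N}[K]\ne0$, Lemma \ref{corner} shows that each $[i,i+N]$ is one of them. Thus $\al_i=\al_{i+N}$. Conversely, if the value $a$ occurs $k_a$ times in a period, then $\sum_aX^{a,k_a}$ has the required property, by Lemma \ref{corner} and its mirror image.
\end{proof}

The condition on the derivatives in (b) is the nondegeneracy assumption of \cite{ghy}, and it cannot be dropped. For example, take eq. (\ref{h1}) with $\al_n=0$ for even $n$ and with $\al_n$ arbitrary for odd $n$. The value $0$ is syndetic, so there is an infinite hierarchy. Its first member is given, for odd $n$, by
\[
K_n=\frac{u_{n+2}-u_n}{d_n},\qquad K_{n+1}=\frac{u_{n+1}-u_{n-1}}{d_n},
\]
where $d_n=(u_{n+2}-u_n)(u_{n+1}-u_{n-1})+\al_n$. A similar choice of $\be_m$ gives hierarchies in both directions, although neither sequence is periodic.

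\section{Concluding remarks}\label{S5}

We have determined the Lie algebra of local symmetries of every ABS equation with arbitrary nondegenerate lattice parameters. It contains an abelian ideal, formed by one hierarchy for each syndetic value, with a quotient of dimension at most five. All symmetries are rational, although we allowed arbitrary meromorphic germs.

The uniform bound on the order is an essential part of the definition. Without it, any vector field on the space of initial data would extend to a symmetry. Nonlocal symmetries, such as the higher master symmetries of \cite{x2}, are outside our classification.

Two related problems are not treated here. One is the classification of the local conservation laws, for which Lemma \ref{key} should provide the necessary independence statement. The other is to decide whether syndetic values also govern the symmetries of the two dressing chains considered in \cite{ghy}.

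\end{document}
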